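\documentclass[10pt,final]{IEEEtran}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{example}{Example}[section]

\newcommand{\m}[1]{\mathcal{#1}}
\newcommand{\FF}{\mathbb{F}}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\mincut}{mincut}

\begin{document}

\title{Min-cut of Deterministic Networks:\\A Short Proof from the Kernel of a Generic Code}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The deterministic model of Avestimehr, Diggavi and Tse (ADT) describes broadcast and interference in a wireless network by linear equations. Kim, Erez, Yeh and M\'edard showed that the min-cut of an ADT network equals the largest rank of its system matrix. Their proof relies on the ADT capacity theorem. Other routes go through augmenting paths, matroid theorems, or an induction on the relays of an auxiliary network.

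We give a direct proof, which writes down a minimum cut. Let the coding coefficients be indeterminates, and take the source together with every node that hears some signal the destination does not hear. One dimension count and one substitution, $\beta\mapsto\beta+1$, show that the code meets the bound of this cut. The proof uses only the rank--nullity theorem and the multilinearity of the determinant. It holds over every field, needs no layering, and shows that routing suffices. The multicast theorem and the extension to networks with cycles follow in a few lines each.
\end{abstract}

\begin{IEEEkeywords}
Deterministic Network, Network Coding, Min-cut Max-flow, System Matrix, Multicast
\end{IEEEkeywords}

\section{Introduction}\label{sec:intro}

In a wireless network, one transmission reaches several receivers, and several transmissions add up at one receiver. The ADT model \cite{adt} keeps these two effects and removes the randomness of the noise. The value of a cut is then the rank of the channel across it, and the unicast capacity is the smallest such rank.

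Kim, Erez, Yeh and M\'edard \cite{keym} placed this model in the algebraic framework of Koetter and M\'edard \cite{km}, where a linear code is summarized by a system matrix $M$. Their central result \cite[Theorem V.1]{keym} is
\begin{equation}\label{eq:intro}
\min_{\Omega}\rank G_\Omega=\max_{\alpha,\beta,\epsilon}\rank M.
\end{equation}
Here $G_\Omega$ is the channel matrix across the cut $\Omega$, and $\alpha,\beta,\epsilon$ are the encoding, relaying and decoding coefficients. It is easy to see that no code beats any cut. The difficulty is to find a code and a cut that agree.

In this paper, we prove (\ref{eq:intro}) from first principles. The idea is to study the signals that the network \emph{loses}. Call a signal unheard if it obeys the equations of all relays and the destination receives zero. Let $\Omega^*$ consist of the source and the nodes at which some unheard signal is received as a nonzero vector. Every unheard signal is then confined to $\Omega^*$, and confinement is a condition on the channel alone. Suppose now that the relay coefficients are indeterminates. If we replace one coefficient $\beta$ by $\beta+1$ in the formula for an unheard signal, the signal stays confined, and only the equation containing $\beta$ can fail. In this way each relay equation in $\Omega^*$ can be violated separately by a confined signal. These equations are therefore independent on the confined signals, and counting dimensions gives (\ref{eq:intro}).

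Section \ref{sec:background} compares this argument with earlier ones. Sections \ref{sec:model} and \ref{sec:algebraic} set up the model and its equations, and Section \ref{sec:mincut} proves (\ref{eq:intro}). Section \ref{sec:maxflow} deduces the unicast and multicast capacities, Section \ref{sec:cycles} allows cycles, and Section \ref{sec:conclusions} concludes.

\section{Background}\label{sec:background}

Avestimehr, Diggavi and Tse \cite{adt} reach the min-cut by random coding over long blocks. They treat layered networks first, and then unfold a general network in time. The proof of (\ref{eq:intro}) in \cite{keym} takes its optimal code from that theorem. For layered networks, optimal codes of block length one were found by Amaudruz and Fragouli \cite{af} with augmenting paths, by Tabatabaei Yazdi and Savari \cite{ys} with an extension of the Rado--Hall theorem, and by Goemans, Iwata and Zenklusen \cite{giz} with linking systems and matroids. The fact that relays need only route symbols is due to these works.

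The closest earlier work, and the most direct proof for general topologies that we know, is by Park and Sahai \cite[Theorem 2]{ps}. They also treat the coefficients as indeterminates. They add a circulation arc and build an auxiliary single-hop network. They then prove that this shifts the max-flow by a constant, and that it shifts the min-cut by the same constant. Finally, they prove the theorem for the auxiliary network by induction on its relays. That last statement is a rank formula going back to Anderson and Clements \cite{ac}. Our Lemma \ref{lem:kernel} plays the role of their max-flow comparison. The auxiliary network, the min-cut comparison, the rank formula and the induction are all unnecessary here, because we name the optimal cut and check it directly.

Several of our ingredients are known. Replacing the system matrix by a matrix that is affine in the coefficients is done in \cite{ho} and \cite{ps}. Reading a combinatorial obstruction from the linear dependencies of a matrix of indeterminates is a classical idea in matching theory; see Edmonds \cite{edmonds} and Geelen \cite{geelen}. Lov\'asz \cite{lovasz} derived a min-max formula for spaces spanned by rank-one matrices from matroid intersection. Ivanyos, Karpinski, Qiao and Santha \cite{ikqs} construct the obstruction for such spaces by an iteration that starts from a kernel, and our dimension count is of the kind they use. Weaver \cite{weaver} reviews these min-max theorems and relates them to a linear form of Menger's theorem. The standard device of extracting a $0$--$1$ solution from one monomial of a determinant can also be found there.

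To our knowledge, the new part is Step 2 in the proof of Theorem \ref{thm:main}, where a single substitution certifies the cut $\Omega^*$. This step takes the place of the augmentation, induction or matroid theorem in the proofs above.

\section{Network Model}\label{sec:model}

We use the model of \cite{keym}. There is a finite set $\m{V}$ of \emph{supernodes}, containing a source $S$ and a destination $T\neq S$. Each $V\in\m{V}$ has finite sets $I(V)$ of input ports and $O(V)$ of output ports. For $\Omega\subseteq\m{V}$, we write $I(\Omega)$ and $O(\Omega)$ for the unions of these sets over $\Omega$. We put $\m{I}=I(\m{V})$ and $\m{O}=O(\m{V})$.

Symbols lie in a field $\FF$. The \emph{channel matrix} $G\in\FF^{\m{O}\times\m{I}}$ has $G_{o,i}=1$ when an edge joins the output port $o$ to the input port $i$, and $G_{o,i}=0$ otherwise. Our arguments allow arbitrary entries from $\FF$. A \emph{signal} is a row vector $y$ indexed by $\m{O}$, which lists the transmitted symbols. The received symbols are the entries of $yG$. This product accounts for both broadcast and interference.

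A \emph{code} assigns a coefficient $\beta_{(i,o)}$ to each pair $i\in I(V)$, $o\in O(V)$, for each $V$. Under the code, the port $o\in O(V)$ transmits
\begin{equation}\label{eq:relay}
y_o=x_o+\sum_{i\in I(V)}(yG)_i\,\beta_{(i,o)},
\end{equation}
where $x$ is the vector injected by the source and is zero outside $O(S)$. Let $K$ be the $\m{I}\times\m{O}$ matrix of the coefficients, with zeros for ports of different supernodes. Then (\ref{eq:relay}) reads $y(I-GK)=x$. A \emph{routing code} is one for which $K$ is a $0$--$1$ matrix with at most one $1$ in each row and each column.

We also consider codes over an extension field of $\FF$, in which case signals and dimensions are taken over that field. Ranks of submatrices of $G$ do not change under field extension.

Until Section \ref{sec:cycles}, the directed graph on the supernodes is acyclic. Hence $GK$ is nilpotent, and $I-GK$ is invertible for every code. This is the only use of acyclicity in Sections \ref{sec:algebraic} and \ref{sec:mincut}.

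\section{Algebraic Formulation}\label{sec:algebraic}

\subsection{System matrix $M$}

With the output ports listed first, the system matrix of \cite{keym} is
\[
M=A(I-F)^{-1}B^T,\qquad F=\begin{pmatrix}0&G\\K&0\end{pmatrix}.
\]
The matrix $A$ has one row for each of the $\mu$ source processes. It has free entries $\alpha$ in the columns $O(S)$ and zeros elsewhere. The matrix $B$ has one row for each of the $\nu$ destination processes. It has free entries $\epsilon$ in the columns $I(T)$ and zeros elsewhere. Call the free blocks $A_0$ and $B_0$.

The $\m{O}\times\m{I}$ block of $(I-F)^{-1}$ is
\[
G+GKG+GKGKG+\cdots=(I-GK)^{-1}G.
\]
Let $H$ be its submatrix with rows $O(S)$ and columns $I(T)$. Then $M=A_0HB_0^T$. For a fixed code, it follows that
\begin{equation}\label{eq:MH}
\max_{\alpha,\epsilon}\rank M=\min(\mu,\nu,\rank H),
\end{equation}
and the maximum is reached by letting $A_0$ and $B_0$ select a nonsingular submatrix of $H$.

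\subsection{Constraint matrix $L$}

Define a matrix $L$, with rows indexed by $\m{O}$ and columns indexed by $O(\m{V}\setminus\{S\})\cup I(T)$, by
\begin{align}
(yL)_o&=y_o-\sum_{i\in I(V)}(yG)_i\,\beta_{(i,o)},
 &&o\in O(V),\ V\ne S,\label{eq:L1}\\
(yL)_i&=(yG)_i, &&i\in I(T).\label{eq:L2}
\end{align}

\begin{definition}[\textbf{Unheard signals}]
The space of \emph{unheard signals} of a code is $\m{U}=\{y: yL=0\}$.
\end{definition}

\begin{lemma}\label{lem:kernel}
For every code, $\dim\m{U}=|O(S)|-\rank H$.
\end{lemma}
\begin{IEEEproof}
Make the invertible change of variables $x=y(I-GK)$. The entries (\ref{eq:L1}) vanish exactly when $x$ is zero outside $O(S)$. For such $x$, the entries (\ref{eq:L2}) form the vector $x_{O(S)}H$. So $\m{U}$ is isomorphic to the left kernel of $H$.
\end{IEEEproof}

\begin{example}\label{ex:one}
Let $S$ transmit $y_1,y_2$. Three relays $V_1,V_2,V_3$, with coefficients $a,b,c$, receive $y_1$, $y_1+y_2$, $y_3+y_4$ and transmit $y_3,y_4,y_5$, respectively. The destination receives $y_5$. Then
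\[
yL=\bigl(y_3-ay_1,\ y_4-b(y_1+y_2),\ y_5-c(y_3+y_4),\ y_5\bigr).
\]
If $a,b,c$ are indeterminates, $\m{U}$ is spanned by $(b,\,-a-b,\,ab,\,-ab,\,0)$, and $\rank H=1$.
\end{example}

\section{Characterization of Min-cut}\label{sec:mincut}

\begin{definition}[\textbf{Min-cut} \cite{adt}]
A \emph{cut} is a set $\Omega\subseteq\m{V}$ with $S\in\Omega$ and $T\in\Omega^c$. Its matrix $G_\Omega$ is the submatrix of $G$ with rows $O(\Omega)$ and columns $I(\Omega^c)$. We set $\mincut(S,T)=\min_\Omega\rank G_\Omega$.
\end{definition}

Since $M$ is a $\mu\times\nu$ matrix, (\ref{eq:intro}) presupposes that $\mu,\nu\ge\mincut(S,T)$. We assume this throughout.

\begin{theorem}[Min-cut as a Rank]\label{thm:main}
For an acyclic ADT network over any field $\FF$,
\[
\mincut(S,T)=\max_{\alpha,\beta,\epsilon}\rank M,
\]
where the coefficients range over $\FF$. A routing code attains the maximum.
\end{theorem}

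\begin{IEEEproof}
By (\ref{eq:MH}), it suffices to prove the statement with $H$ in place of $M$.

\emph{Step 1: the gap between a cut and a code.} Fix a cut $\Omega$ and a code over any extension of $\FF$. The signals \emph{confined} to $\Omega$ form the space
\[
\m{C}=\{y:\ y=0\text{ on }O(\Omega^c),\ \ yG=0\text{ on }I(\Omega^c)\}.
\]
This is the left kernel of $G_\Omega$ padded with zeros, so
\[
\dim\m{C}=|O(\Omega)|-\rank G_\Omega .
\]
For $y\in\m{C}$, the entries (\ref{eq:L2}) vanish, and so do the entries (\ref{eq:L1}) with $V\in\Omega^c$. Thus $L$ maps $\m{C}$ into
\[
\m{W}=\operatorname{span}\{e_o: o\in O(\Omega\setminus\{S\})\},
\]
where the $e_o$ are unit row vectors. This map has kernel $\m{U}\cap\m{C}$, and $\dim\m{W}=|O(\Omega)|-|O(S)|$. Lemma \ref{lem:kernel} and rank--nullity give
\begin{align}
\rank G_\Omega-\rank H
&=\dim\m{U}+\dim\m{W}-\dim\m{C}\nonumber\\
&=\bigl[\dim\m{U}-\dim(\m{U}\cap\m{C})\bigr]\nonumber\\
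&\qquad+\bigl[\dim\m{W}-\dim(\m{C}L)\bigr].\label{eq:gap}
\end{align}
Both brackets are nonnegative. Hence $\rank H\le\rank G_\Omega$, with equality if and only if $\m{U}\subseteq\m{C}$ and $\m{C}L=\m{W}$.

\emph{Step 2: a cut with no gap.} Take the \emph{generic code}, whose coefficients $\beta_{(i,o)}$ are independent indeterminates. It is a code over the field $\FF(\beta)$ of rational functions. Put
\[
\Omega^*=\{S\}\cup\{V:\ (yG)_i\ne0\text{ for some }y\in\m{U},\ i\in I(V)\}.
\]
By (\ref{eq:L2}), $T\notin\Omega^*$, so $\Omega^*$ is a cut. We check the two conditions for equality at this cut.

Let $y\in\m{U}$ and $V\notin\Omega^*$. Then $yG=0$ on $I(V)$ by the definition of $\Omega^*$, and so $y=0$ on $O(V)$ by (\ref{eq:L1}). Hence $\m{U}\subseteq\m{C}$.

Now let $V\in\Omega^*\setminus\{S\}$ and $o\in O(V)$. Choose $y\in\m{U}$ and $i\in I(V)$ with $(yG)_i\neq0$. The substitution
\[
\beta_{(i,o)}\mapsto\beta_{(i,o)}+1
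\]
is an automorphism of $\FF(\beta)$ that fixes the entries of $G$. Let $y'$ be the image of $y$ under it. Since $y\in\m{C}$ and $(yG)_i\ne0$, we also have $y'\in\m{C}$ and $(y'G)_i\neq0$. Apply the substitution to the equations $yL=0$. The variable $\beta_{(i,o)}$ occurs in $L$ only in column $o$, where (\ref{eq:L1}) acquires the extra term $-(y'G)_i$. We obtain
\[
y'L=(y'G)_i\,e_o .
\]
So $e_o\in\m{C}L$. Hence $\m{C}L=\m{W}$, and the generic code has $\rank H=\rank G_{\Omega^*}$.

\emph{Step 3: from the generic code to routing.} Let $\Delta\in\FF[\beta]$ be a nonzero minor of the generic $L$ of the largest possible order (with $\Delta=1$ if that order is zero). By (\ref{eq:L1}), column $o$ of $L$ is a constant column minus $\sum_i\beta_{(i,o)}g_i$, where $g_i$ is column $i$ of $G$. The columns (\ref{eq:L2}) are constant. Expand $\Delta$ by linearity in each column. Each term takes at most one variable from each column $o$. A term that takes both $\beta_{(i,o)}$ and $\beta_{(i,o')}$ contains the column $g_i$ twice, and so it is zero. Thus every monomial of $\Delta$ is a product of distinct variables, no two of which share a port.

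Choose a monomial of $\Delta$ of least degree. Set its variables to $1$ and all others to $0$. The result is a routing code. Every other monomial of $\Delta$ contains a variable that was set to $0$, so $\Delta$ remains nonzero. Therefore $\rank L$ does not drop, and $\dim\m{U}$ does not grow. By Lemma \ref{lem:kernel} and Step 2, this code has
\[
\rank H\ge\rank G_{\Omega^*}\ge\mincut(S,T).
\]
By Step 1, every code has $\rank H\le\mincut(S,T)$.
\end{IEEEproof}

\begin{example}
For the unheard signal in Example \ref{ex:one}, the relays receive $b$, $-a$ and $0$. Hence $\Omega^*=\{S,V_1,V_2\}$. Two edges cross this cut, and its rank is $1$. The substitution $a\mapsto a+1$ gives
\[
y'=\bigl(b,\,-a-1-b,\,(a+1)b,\,-(a+1)b,\,0\bigr).
\]
The two symbols sent to $V_3$ still cancel, and $y'L=(b,0,0,0)$. Only the equation of $V_1$ fails.
\end{example}

The gap formula also tells us which minimum cut the proof has found.

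\begin{corollary}[Smallest Minimum Cut]
The cut $\Omega^*$ is a minimum cut, and it is contained in every minimum cut.
\end{corollary}
\begin{IEEEproof}
For the generic code, Steps 1 and 2 give $\rank G_{\Omega^*}=\rank H\le\rank G_\Omega$ for every cut $\Omega$. If $\Omega$ is a minimum cut, then (\ref{eq:gap}) is zero, so every unheard signal is confined to $\Omega$. Hence $\Omega^*\subseteq\Omega$.
\end{IEEEproof}

\section{Min-cut Max-flow Theorem}\label{sec:maxflow}

Let $\FF=\FF_q$, and measure rates in symbols per channel use. Theorem V.1 of \cite{keym} also identifies the two sides of (\ref{eq:intro}) with the capacity. To cover this, we include the usual cut-set argument, which applies to nonlinear block codes as well.

\begin{theorem}[Unicast Capacity]\label{thm:capacity}
The capacity from $S$ to $T$ is $r=\mincut(S,T)$. It is achieved with block length one and no errors.
\end{theorem}
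\begin{IEEEproof}
With $\mu=\nu=r$, Theorem \ref{thm:main} gives an invertible $M$, so rate $r$ is achieved.

Conversely, take a minimum cut $\Omega$ and any scheme with $n$ channel uses. Condition on any randomness that the supernodes use. Each supernode of $\Omega^c$ then transmits a function of what it has received so far. Proceeding in order of time, and in topological order within one channel use, we see that everything received in $\Omega^c$ is determined by the $n$ vectors $y_{O(\Omega)}G_\Omega$. Together these take at most $q^{nr}$ values. So $T$ decodes one of $q^{nR}$ equally likely messages correctly with probability at most $q^{-n(R-r)}$, and no rate $R>r$ is achievable.
\end{IEEEproof}

For multicast, we multiply one determinant for each destination, as in \cite{km} and \cite{ho}.

\begin{theorem}[Single Multicast]\label{thm:multicast}
Let $T_1,\dots,T_N$ be destinations, let $R$ be a positive integer, and let $q>N$. The source can multicast at rate $R$ if and only if $\mincut(S,T_j)\ge R$ for all $j$. In that case, independent uniform coefficients $\alpha,\beta$ allow all destinations to decode with probability at least $(1-N/q)^{|\m{O}|}$.
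\end{theorem}
\begin{IEEEproof}
Necessity follows from Theorem \ref{thm:capacity}. For sufficiency, add a new source $S'$ with $R$ output ports, each joined to its own new input port of $S$. The coefficients $\alpha$ become internal coefficients of $S$. The matrix of a cut between $S'$ and $T_j$ contains an $R\times R$ identity matrix if $S\notin\Omega$, and it contains a cut matrix of the original network if $S\in\Omega$. So $\mincut(S',T_j)\ge R$.

By Theorem \ref{thm:main} and Lemma \ref{lem:kernel}, the constraint matrix $L_j$ for the pair $(S',T_j)$ has full row rank for some code. Hence some minor $\Delta_j$ using all its rows is a nonzero polynomial. By Lemma \ref{lem:kernel} again, $T_j$ can decode under any code with $\Delta_j\neq0$.

Group the variables by their output port $o\in\m{O}$. As in Step 3, each $\Delta_j$ has total degree at most $1$ in each group, so $P=\prod_j\Delta_j$ has total degree at most $N$ in each group. By the Schwartz--Zippel lemma \cite{schwartz}, a nonzero polynomial of total degree at most $N$ vanishes at a uniform point over $\FF_q$ with probability at most $N/q$. Assign the groups one at a time. At each stage, view $P$ as a polynomial in the later groups, and apply the lemma to one nonzero coefficient. Then $P$ stays nonzero at each of the $|\m{O}|$ stages with conditional probability at least $1-N/q$.
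\end{IEEEproof}

\section{Network with Cycles}\label{sec:cycles}

We now let $G$ be arbitrary. Following \cite{keym} and \cite{km}, every step from one port to the next takes one unit of time. With $D$ as the delay variable, the system matrix is
\[
M(D)=A(D)(I-DF)^{-1}B(D)^T.
\]
The coefficients $\beta$ lie in $\FF_q$, while $\alpha$ and $\epsilon$ may lie in $\FF_q(D)$.

\begin{theorem}[Min-cut with Cycles]
For any ADT network with delay, the largest rank of $M(D)$ over $\FF_q(D)$ is $r=\mincut(S,T)$. It is attained by a routing code with constant $A$ and $B$. The capacity is $r$.
\end{theorem}
\begin{IEEEproof}
Put $G'=D^2G$. The $\m{O}\times\m{I}$ block of $(I-DF)^{-1}$ is $D^{-1}(I-G'K)^{-1}G'$, and $G'$ has the same cut ranks as $G$. For every code over $\FF_q$, and for the generic code, $\det(I-G'K)$ is a polynomial in $D$ with constant term $1$. So $I-G'K$ is invertible for all these codes. Lemma \ref{lem:kernel} and Steps 1--3 therefore apply to them, with channel matrix $G'$ and $\FF=\FF_q(D)$. This proves the claims about the rank.

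For the capacity, let constant matrices $A$ and $B$ select a nonsingular $r\times r$ matrix $M(D)$. Its entries are power series in $D$. Let $D^d$ be the highest power of $D$ dividing $\det M(D)$. If a vector $X(D)$ of power series satisfies $X(D)M(D)\equiv0\pmod{D^{n+d}}$, then multiplying by the adjugate gives $X(D)\equiv0\pmod{D^n}$. So the first $n+d$ output vectors determine the first $n$ source vectors, and the rate $rn/(n+d)$ tends to $r$. The converse in Theorem \ref{thm:capacity} still applies, and with delays the order of time alone suffices.
\end{IEEEproof}

\section{Conclusions}\label{sec:conclusions}

We proved that the min-cut of an ADT network is the largest rank of its system matrix, without using any earlier capacity or min-max theorem. The gap between a cut and a code is a sum of two codimensions. For the generic code and the cut $\Omega^*$, the first vanishes by the definition of $\Omega^*$, and the second by a shift of one coefficient. The same argument identifies the smallest minimum cut, shows that routing is optimal for unicast over every field, and covers cycles without unfolding the network in time.

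The proof establishes that an optimal code exists, and we make no claim about the cost of finding one. Algorithms for that task are given in \cite{keym}, \cite{af}, \cite{ys} and \cite{giz}.

\end{document}
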